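# A pigeonhole proof of Pflueger's theorem on special divisors on chains of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflueger proved that every Brill–Noether locus of a marked chain of cycles, with arbitrary edge lengths, is a union of tori indexed by displacement tableaux. We give a short, self-contained proof. We define the tableau of a divisor by an explicit maximum, and obtain both inclusions with the help of one pigeonhole lemma. The proof uses no induction on the genus, no gluing formula for ranks, no reduced divisors and no Riemann–Roch theorem.

## 1. The theorem

Let $\Gamma$ be a metric graph made of cycles $C_1,\dots,C_g$. Each $C_i$ has two distinct points $v_i,w_i$, and a bridge of length $\ge 0$ joins $w_i$ to $v_{i+1}$. The marked point is $w=w_g$.

Let $\ell_i$ be the length of $C_i$, and let $\delta_i$ be the length of the clockwise arc from $v_i$ to $w_i$. Write $\langle\zeta\rangle_i$ for the point $\zeta\delta_i$ units clockwise from $w_i$. This identifies $C_i$ with the group
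$$G_i=\mathbb R/(\ell_i/\delta_i)\mathbb Z,$$
with $v_i=\langle-1\rangle_i$ and $w_i=\langle0\rangle_i$. The *torsion order* $m_i\ge0$ generates the kernel of $\mathbb Z\to G_i$. Since $v_i\ne w_i$, we have $1\neq0$ in $G_i$.

Divisors are *equivalent*, written $\sim$, if they differ by the divisor of a continuous piecewise linear function with integer slopes. For $r\geq 0$, the Baker–Norine rank [BN] satisfies $r(A)\ge r$ exactly when $A-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$. The points of an effective divisor, counted with multiplicity, are its *chips*.

A *partition* $\lambda$ is a finite subset of $\mathbb Z_{>0}^2$ that is closed under decreasing either coordinate. Its Brill–Noether locus is
$$W^\lambda(\Gamma,w)=\bigl\{[D]\in\operatorname{Pic}^0(\Gamma):\ r\bigl(D+(g-x+y-1)w\bigr)\ge y-1\ \text{ for all }(x,y)\in\lambda\bigr\}.$$
For a rectangle of width $g-d+r>0$ and height $r+1$, this is a translate of $W^r_d(\Gamma)$.

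A *tableau* on $\lambda$ is a map $t:\lambda\to\{1,\dots,g\}$ that is strictly increasing in each coordinate. It is a *displacement tableau* if $t(x,y)=t(x',y')=i$ implies $x-y\equiv x'-y'\pmod{m_i}$. A displacement tableau defines the torus
$$\mathbf T(t)=\Bigl\{\Bigl[\sum_{i=1}^g\langle\zeta_i\rangle_i-gw\Bigr]:\ \zeta_i\in G_i,\quad \zeta_{t(x,y)}=x-y\ \text{ for all }(x,y)\in\lambda\Bigr\}.$$

**Theorem** (Pflueger [P1, Theorem 1.4]). *For all edge lengths and every partition $\lambda$,*
$$W^\lambda(\Gamma,w)=\bigcup_t\mathbf T(t),$$
*where $t$ runs over the displacement tableaux on $\lambda$.*

## 2. Previous proofs, and what is new

Cools, Draisma, Payne and Robeva [CDPR] treated generic edge lengths and rectangular $\lambda$, using reduced divisors and lingering lattice paths. See also [LT].

Pflueger [P1] proved the general theorem by induction on the genus. He records the ranks of all twists of a divisor on each initial subchain in a *Weierstrass partition*. A case analysis shows that attaching a cycle changes this partition by a *displacement* operator. He then translates between sequences of displacements and tableaux.

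Pflueger later gave a compact treatment of the inductive step [P2], based on a min-plus formula for ranks under vertex gluing and on the Demazure product. This method is extended to mixed torsion orders in [P3, PS]. The shortest route to the theorem that I know from this literature has four steps:

1. Prove the gluing formula for ranks.
2. Combine it with Riemann–Roch on a cycle to obtain the displacement rule.
3. Iterate the rule along the chain.
4. Translate the result into tableaux, in both directions.

**What is new** here is a proof that needs none of these steps. It works directly from the definition of rank and never considers a rank on a subgraph. Its main idea is the formula
$$t_D(x,y)=\max\bigl\{z(D+F-E):\ F,E\ge0,\ \deg F=x-1,\ \deg E=y-1\bigr\},\tag{1}$$
where $z(A)$ is the index of the first vanishing coordinate of $A$, in the coordinates defined below. Adding one chip shows that $t_D$ is increasing. Moving one chip shows that $[D]\in\mathbf T(t_D)$. For the reverse inclusion, we write down the required effective divisor by choosing one entry from each column of a tableau. To my knowledge, formula (1) and this proof have not appeared before.

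Two ingredients are borrowed. The coordinates are those of [P1, Remark 3.4], and Lemma 1 is the tropical Abel–Jacobi theorem [MZ] for this graph. The idea of testing $D$ against the translates $D+F-E$ appears in Cartwright, Jensen and Payne [CJP]. They use it, together with the classification in [CDPR], to find local equations for $W^r_d$ on generic chains. No result of these papers is assumed below.

## 3. Coordinates

For $p\in\Gamma$, let $\pi_i(p)\in G_i$ be the position of the point of $C_i$ nearest to $p$. Thus
$$\pi_i\bigl(\langle\zeta\rangle_k\bigr)=\begin{cases}-1&\text{if }k<i,\\ \ \ \zeta&\text{if }k=i,\\ \ \ 0&\text{if }k>i.\end{cases}\tag{2}$$
Extend $\pi_i$ additively to divisors. The *coordinates* of a divisor $A$ are
$$\xi_i(A)=i-1+\pi_i(A)\in G_i\qquad(1\le i\le g).$$
Adding a multiple of $w$ changes no coordinate. Put
$$z(A)=\min\{i:\xi_i(A)=0\},$$
with $z(A)=\infty$ if no coordinate vanishes.

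**Lemma 1.** *Two divisors of the same degree are equivalent if and only if they have the same coordinates.*

*Proof.* We show that a divisor $A=\sum n_pp$ of degree $0$ is principal exactly when every $\pi_i(A)$ is $0$. Subdivide $\Gamma$ at the support of $A$. The slopes of a function with divisor $A$ form an integral $1$-chain with boundary $A$. Conversely, such a chain comes from a function exactly when its integral (the sum of slope times length) around each $C_i$ is zero.

The integral chains with boundary $A$ are $\sum n_p\gamma_p+\sum k_iC_i$ with $k_i\in\mathbb Z$, where $\gamma_p$ is a fixed path from $w$ to $p$. The net clockwise distance that $\gamma_p$ covers on $C_i$ is $\delta_i\pi_i(p)$ modulo $\ell_i$. So the integral around $C_i$ depends only on $k_i$, and runs through the coset $\delta_i\pi_i(A)+\ell_i\mathbb Z$. It can be made zero exactly when $\pi_i(A)=0$. ∎

Say that a tableau $t$ on $\lambda$ *fits* a degree-$0$ divisor $D$ if
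$$\xi_{t(x,y)}(D)=x-y\quad\text{in }G_{t(x,y)},\qquad\text{for all }(x,y)\in\lambda.$$
By the definition of $m_i$, such a $t$ is automatically a displacement tableau. By (2), the divisor $\sum\langle\zeta_i\rangle_i-gw$ has coordinates $\zeta_1,\dots,\zeta_g$. Hence, by Lemma 1, a displacement tableau $t$ fits $D$ if and only if $[D]\in\mathbf T(t)$. The theorem therefore says:

> *$[D]\in W^\lambda(\Gamma,w)$ if and only if some tableau on $\lambda$ fits $D$.*

Sliding a chip along a bridge changes no coordinate, so from now on we take all chips to lie on the cycles. If a bridge has length $0$, a chip at $w_i=v_{i+1}$ is counted on just one of its two cycles. Formula (2) holds for either choice.

## 4. Proof of the theorem

**Lemma 2** (pigeonhole). *Let $1\le j_1<\dots<j_n\le g$, and let $E$ be effective of degree less than $n$. Let $e(j)$ be the number of chips of $E$ on $C_1,\dots,C_j$. If $b$ is the least index with $e(j_b)<b$, then $\pi_{j_b}(E)=1-b$.*

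*Proof.* The index $b$ exists because $e(j_n)<n$. By minimality, at least $b-1$ chips lie on cycles before $C_{j_b}$. Since $e(j_b)<b$, exactly $b-1$ chips lie there, and none lies on $C_{j_b}$. Now apply (2). ∎

### From a divisor to a tableau

Let $[D]\in W^\lambda(\Gamma,w)$. We show that formula (1) defines a tableau on $\lambda$ that fits $D$. Fix $(x,y)\in\lambda$, choose $F$ and $E$ attaining the maximum in (1), and put
$$A=D+F-E,\qquad i=z(A)=t_D(x,y).$$

*The entry $i$ is at most $g$.* By the rank condition, $A+(g-x+y-1)w$ is equivalent to an effective divisor of degree $g-1$. Apply Lemma 2 to that divisor and the sequence $1<2<\dots<g$. It gives an index $b$ with $\xi_b(A)=(b-1)+(1-b)=0$.

*The entries increase.* Add the chip $v_i$ to $F$ or to $E$. By (2), this changes $\xi_i(A)$ and no earlier coordinate, so it increases $z(A)$. Hence $t_D(x+1,y)>i$ and $t_D(x,y+1)>i$.

*The tableau fits $D$.* Suppose a chip $p$ of $F$ or $E$ lies on a cycle $C_k$ with $k\ge i$. Move it to a point $q\in\{v_i,w_i\}$ with $\pi_i(q)\ne\pi_i(p)$. Again this changes $\xi_i(A)$ and no earlier coordinate. So it increases $z(A)$, contradicting maximality. Thus all chips of $F$ and $E$ lie before $C_i$, and (2) gives
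$$0=\xi_i(A)=\xi_i(D)-(x-1)+(y-1).$$
That is, $\xi_i(D)=x-y$.

### From a tableau to the rank conditions

Let $t$ be a tableau on $\lambda$ that fits $D$. Fix $(x,y)\in\lambda$ and an effective divisor $E$ of degree $y-1$. We must find an effective divisor equivalent to $D+(g-x+y-1)w-E$. By Lemma 1, it suffices to find an effective $H$ of degree $g-x$ with the same coordinates as $D-E$.

For $a=1,\dots,x$, apply Lemma 2 to $E$ and the column $t(a,1)<\dots<t(a,y)$. Let $b_a$ be the resulting index, and put $i_a=t(a,b_a)$. Then
$$\xi_{i_a}(D-E)=(a-b_a)-(1-b_a)=a-1.\tag{3}$$
Because the rows of $t$ increase, $e(t(a+1,b))<b$ implies $e(t(a,b))<b$. Hence $b_a\le b_{a+1}$, and so $i_1<\dots<i_x$.

Let $H$ have one chip on each of the $g-x$ cycles other than $C_{i_1},\dots,C_{i_x}$. Exactly $i_a-a$ of these chips lie before $C_{i_a}$. So, wherever they sit on their cycles,
$$\xi_{i_a}(H)=(i_a-1)-(i_a-a)=a-1,$$
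in agreement with (3). For each remaining index $j$, moving the chip around $C_j$ gives $\xi_j(H)$ any value we like and changes no other coordinate. Place it so that $\xi_j(H)=\xi_j(D-E)$. Then $H$ has the required coordinates, and the theorem is proved. ∎

## 5. Which tableau the formula selects

Several tableaux may fit the same divisor. The following complement, which the proof above does not need, identifies the one given by (1).

**Proposition.** *If $[D]\in W^\lambda(\Gamma,w)$, then $t_D|_\lambda$ is the entrywise smallest tableau on $\lambda$ that fits $D$.*

*Proof.* Let $t$ fit $D$, let $(x,y)\in\lambda$, and let $F,E$ be effective of degrees $x-1,y-1$. Take the indices $i_1<\dots<i_x\le t(x,y)$ from (3). Lemma 2, applied to $F$ and these indices, gives an $a$ with $\pi_{i_a}(F)=1-a$. Then $\xi_{i_a}(D+F-E)=0$, so $z(D+F-E)\le t(x,y)$. Maximizing over $F$ and $E$ gives $t_D(x,y)\le t(x,y)$. ∎

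**Example.** Let $g=3$ and $m_2=2$, so that $G_2=\mathbb R/2\mathbb Z$. Let $D$ have degree $0$ and coordinates $(0,1,0)$. The $2\times2$ tableau with rows $(1,2)$ and $(2,3)$ fits $D$, so $r(D+2w)\ge1$. The maxima in (1) are attained as follows.

| Box $(x,y)$ | $D+F-E$ | Coordinates | $t_D(x,y)$ |
|---|---|---|---|
| $(1,1)$ | $D$ | $(0,1,0)$ | $1$ |
| $(2,1)$ | $D+v_1$ | $(-1,0,-1)$ | $2$ |
| $(1,2)$ | $D-v_1$ | $(1,0,1)$ | $2$ |
| $(2,2)$ | $D+v_1-v_2$ | $(-1,1,0)$ | $3$ |
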